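# An undamped gravitational wave resonance of a bounded electronic plasma at any temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that an electronic plasma enclosed in a pipe can be made into a gravitational wave (GW) antenna without internal damping or internal noise. Let the potential well be quadratic and the cyclotron frequency be $\sqrt6$ times the axial frequency. The angular momentum of the plasma then precesses at exactly half the cyclotron frequency, for every particle number and temperature, with the Coulomb interaction kept in full. No other inversion-symmetric well has an undamped additive oscillation of even parity. We compute the coupling of this mode to a GW, including the motion of the pipe. Two measurements of angular momentum, a time $t$ apart, detect a strain $3.4\,\hbar/(Et)$ in a rapidly rotating plasma of energy $E$. This is within a factor of seven of a bound that holds for every measurement strategy. We also prove that an arbitrarily weak resonant wave drives electrons over a nearby axial barrier, and we find the growth of their axial energy with an error uniform in the particle number. All results refer to an ideal trap.

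*PACS numbers*: 04.80.Nn, 52.27.Jt, 37.10.Ty

## 1 Introduction

Interferometers now observe GWs in the audio band, but higher frequencies call for other detectors [1]. Many proposals descend from Weber's resonant bar [2]. The bar is limited by its internal degrees of freedom, which damp the resonant mode and feed noise into it.

Jalili, Rouhani and Takook [3] proposed replacing the bar by a cold electronic plasma in a pipe, held by a magnetic field and two negative rings. From linearized fluid equations they argued that a GW gives energy to the electrons until some cross the barrier. They obtained neither a crossing time nor a noise level. Later work on trapped charges treats one electron [4], two ions [5], and planar ion crystals. For crystals, Ito, Kitano, Nakano and Takai [6] computed the tidal excitation of drumhead modes and proposed a spin readout, which Nakano and Takai [7] improved by squeezing. These two papers are the closest to ours. They use the harmonic approximation about a planar lattice, and Ref. [6] leaves three dimensions open.

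A plasma, however, also has internal degrees of freedom. Its quadrupole modes are shifted by correlations [8], and drumhead modes are broadened by thermal motion [9]. The centre-of-mass modes escape these effects by Kohn's theorem [10], but in a centred plasma parity forbids their linear response to a quadrupole force.

Our idea is to protect a GW-active mode by a symmetry. One tuning of the trap makes the whole $N$-body problem spherically symmetric in the Larmor frame. The plasma is then a perfect gyroscope, whether it is a crystal, a liquid or a hot gas. We obtain its response and its noise without a fluid or harmonic approximation. We show that the resulting strain sensitivity is optimal up to a constant, and we prove a quantitative form of the barrier crossing proposed in [3].

Several ingredients are known. The symmetry is an instance of Larmor's theorem, and a hidden spherical symmetry at a special field is known in quantum dots [11]. Rotors and precessing magnets have been proposed as GW antennas [12, 13]. Repeated nondemolition measurement was developed for bars [14] and for collective spins [15].

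Section 2 describes the enclosed plasma. Section 3 finds the undamped mode and proves that it is unique. Section 4 derives the coupling to a GW in the 3+1 formalism. Section 5 gives the response, the sensitivity and the barrier crossing.

## 2 Enclosed electronic plasma in a tuned pipe

Consider $N\ge2$ electrons of mass $m$ and charge $-e$ in a conducting pipe of radius $R$, with a uniform field $B\hat z$. We use Gaussian units. Positive ions are covered by reversing $B$. The pipe is lined with rings whose voltages are graded so that the potential inside is
$$-e\phi_0=\tfrac14m\omega_z^2(2z^2-r^2),\qquad r^2=x^2+y^2. \tag{1}$$
Let $\omega=eB/2mc$ be the Larmor frequency and $\vec L=\sum\vec x\times\vec p$ the canonical angular momentum. Unlabelled sums run over the electrons. The Hamiltonian is
$$H_0=\sum\Big(\frac{p^2}{2m}+\frac{m\omega^2r^2}{2}-e\phi_0\Big)+\omega L_z+W,\qquad W=\sum_{i<j}\frac{e^2}{|\vec x_i-\vec x_j|}. \tag{2}$$
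This standard model [16] defines our ideal trap. It omits spin, relativistic corrections, radiation, image charges and contact with the side wall. Unless stated otherwise, our formulas hold in both classical and quantum mechanics.

We choose the ring voltages so that
$$\omega^2=\tfrac32\,\omega_z^2, \tag{3}$$
which makes the cyclotron frequency $2\omega$ equal to $\sqrt6\,\omega_z$. The coefficients of $r^2$ and $z^2$ in Eq. (2) then agree, and
$$H_0=H_s+\omega L_z,\qquad H_s=H_{\rm osc}+W,\qquad H_{\rm osc}=\sum\Big(\frac{p^2}{2m}+\frac{m\omega_z^2|\vec x|^2}{2}\Big). \tag{4}$$
Both $H_{\rm osc}$ and $W$ are invariant under all rotations.

A thermal plasma rotating at the angular velocity $\omega+\nu$ has the state [16]
$$\rho\propto\exp[-(H_s-\nu L_z)/k_BT]. \tag{5}$$
We take $0<\nu<\omega_z$. With $w=x+iy$, define
$$Q=\sum\big(\tfrac12r^2-z^2\big),\qquad Q_2=\sum w^2,\qquad J=\langle L_z\rangle+\tfrac43m\omega\langle Q\rangle. \tag{6}$$
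The quantity $J$ will be the strength of the antenna.

In a classical plasma $J>0$ at every temperature. Indeed, $\langle L_z\rangle=m\nu\langle\sum r^2\rangle>0$. Also, since $\sum r^2=\frac23(\sum|\vec x|^2+Q)$, the distribution of positions is a rotation-invariant weight times $e^{aQ}$, with $a=m\nu^2/3k_BT>0$. With that weight fixed, $\langle Q\rangle$ vanishes at $a=0$ and increases with $a$.

A rapidly rotating plasma is a thin disc. To make this precise, put $p_+=p_x+ip_y$ and $u=p_+-im\omega_zw$. Completing the square gives
$$G\equiv H_s-\omega_zL_z=\sum\Big(\frac{u_x^2+u_y^2+p_z^2}{2m}+\frac{m\omega_z^2z^2}{2}\Big)+W. \tag{7}$$
Let $E=\langle H_s\rangle$ and $\delta^2=\langle G\rangle/E$. We call the plasma a *thin disc* if $\delta\ll1$. This says that the thermal and Coulomb energies are small compared with the energy of rotation. It does not require a crystal.

We have $L_z=m\omega_z\sum r^2+\sum(xu_y-yu_x)$, so the Schwarz inequality gives
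$$\langle L_z\rangle=\frac{E}{\omega_z}(1-\delta^2),\qquad \langle Q\rangle=\frac{E}{2m\omega_z^2}\,[1+O(\delta)]. \tag{8}$$
We write $E=Nm\omega_z^2r_0^2$. Then $r_0$ is the root mean square radius, up to a relative error $O(\delta)$.

## 3 Perturbations of the electron motion and the undamped mode

Let $L_\pm=L_x\pm iL_y$. Since $\vec L$ commutes with $H_s$, only the term $\omega L_z$ moves it, and
$$L_+(t)=e^{i\omega t}L_+(0). \tag{9}$$
This is an operator identity. A tilt of the angular momentum, of any amplitude, precesses without damping and without a frequency shift.

The thermal fluctuations of the mode form a single sharp line. In the state (5) we have $\rho L_+=e^{\hbar\nu/k_BT}L_+\rho$, so $\langle L_+L_-\rangle=e^{\hbar\nu/k_BT}\langle L_-L_+\rangle$. Together with $[L_+,L_-]=2\hbar L_z$, this gives
$$\langle L_y^2\rangle=\tfrac12\hbar\langle L_z\rangle\coth(\hbar\nu/2k_BT). \tag{10}$$
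Temperature sets the initial amplitude of the mode, but collisions never change that amplitude.

We now ask whether another trap could do the same. Here we use classical mechanics. Replace $\phi_0$ by any solution of Laplace's equation that is even under $\vec x\to-\vec x$, on a symmetric convex region. Put $U=\frac12m\omega^2r^2-e\phi_0$.

A long GW is even under inversion. In an inversion-symmetric state it therefore drives only even observables at first order. So let $F=\sum\chi(\vec x_i,\vec p_i)$ be nonzero, with $\chi$ smooth and even under $(\vec x,\vec p)\to(-\vec x,-\vec p)$. Suppose that $\dot F=i\lambda F$ on all trajectories, with $\lambda\ne0$.

With $\vec\xi=\partial\chi/\partial\vec p$, the Coulomb contribution to $\dot F$ is
$$e^2\sum_{i<j}\frac{(\vec\xi_i-\vec\xi_j)\cdot(\vec x_i-\vec x_j)}{|\vec x_i-\vec x_j|^3}. \tag{11}$$
Set $\vec x_1=\vec x_2+\epsilon\hat n$ and let $\epsilon\to0$, with the other electrons kept apart. Every term of $\dot F-i\lambda F$ except the $(1,2)$ term of Eq. (11) stays bounded, so that term must stay bounded too.

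At order $\epsilon^{-2}$ this shows that $\vec\xi$ does not depend on $\vec p$. At order $\epsilon^{-1}$ it gives $n_an_b\partial_a\xi_b=0$ for all $\hat n$, which is Killing's equation. Since $\vec\xi$ is odd, $\vec\xi=\vec a\times\vec x$ for a constant complex vector $\vec a$. Hence $\chi=(\vec a\times\vec x)\cdot\vec p+g(\vec x)$.

The sum (11) now vanishes identically, so $\chi$ itself obeys $\dot\chi=i\lambda\chi$ under the one-electron motion. The terms linear in $\vec p$ give
$$m^{-1}\nabla g+\omega(\vec a\times\hat z)\times\vec x=i\lambda\,\vec a\times\vec x. \tag{12}$$
The curl of this equation is $\omega\,\vec a\times\hat z=i\lambda\vec a$, and then $g$ is constant. The terms without $\vec p$ give $(\vec a\times\vec x)\cdot\nabla U=-i\lambda g$. Setting $\vec x=0$ shows that $g=0$.

Thus $\vec a\neq0$, which forces $\lambda=\pm\omega$ and $\vec a\propto\hat x\pm i\hat y$. Because $U$ is real, it is invariant under rotations about both $\hat x$ and $\hat y$, and so depends only on $|\vec x|$. Finally, $\nabla^2U=2m\omega^2$ gives $U=\frac13m\omega^2|\vec x|^2$ plus a constant. We have proved:

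**Result 1.** *An inversion-symmetric electrostatic well in a uniform magnetic field has an even additive observable that oscillates exactly at a nonzero frequency if and only if the well is given by Eqs. (1) and (3). The observable is then a multiple of $L_+$ or $L_-$.*

In particular, the flat-bottomed well of [3] has no such mode.

## 4 The coupling in the 3+1 formalism

Assume $\omega R/c\ll1$. The wave is then uniform over the apparatus, and in the transverse traceless gauge
$$ds^2=-c^2dt^2+\gamma_{ij}dx^idx^j,\qquad \gamma=1+\mathsf h(t),\qquad \operatorname{tr}\mathsf h=0. \tag{13}$$
We keep the Hamiltonian to first order in $\mathsf h$. We take the pipe and rings to be freely falling, and so at rest in these coordinates. This is the usual approximation above their main elastic resonances; see [17] for its limits. The rings keep their potentials, and the conducting wall keeps its normal magnetic flux.

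The quasi-static 3+1 Maxwell equations [18] for the applied fields are
$$\partial_iB^i=0,\qquad \epsilon^{ijk}\partial_j(\gamma_{kl}B^l)=0,\qquad \gamma^{ij}\partial_i\partial_j\phi=0. \tag{14}$$
The unchanged constant $B^i$ solves the first two equations and meets the boundary condition. The correction to the potential obeys $\nabla^2\phi_1=h_{ij}\partial_i\partial_j\phi_0\propto h_{zz}$ and vanishes on the rings. It is axisymmetric and does not involve $h_{xz}$ or $h_{yz}$.

With $\vec b=\omega\hat z$, the Lagrangian is
$$\mathcal L=\sum\Big[\frac m2\gamma_{ij}\dot x^i\dot x^j-m(\vec b\times\vec x)\cdot\dot{\vec x}+e\phi(\vec x)\Big]-W_\gamma, \tag{15}$$
where $W_\gamma$ is the Coulomb energy with distances measured by $\gamma$.

Pass to the proper coordinates $\vec X=(1+\frac12\mathsf h)\vec x$. This map has unit determinant, and $(1+\frac12\mathsf h)\dot{\vec x}=\dot{\vec X}-\frac12\dot{\mathsf h}\vec X$. Dropping a total time derivative, we obtain
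$$\mathcal L=\sum\Big[\frac m2\dot X^2-m(\vec b'\times\vec X)\cdot\dot{\vec X}+\frac m4\vec X\cdot\ddot{\mathsf h}\vec X+\frac m2(\vec b\times\vec X)\cdot\dot{\mathsf h}\vec X+e\phi\big(\vec X-\tfrac12\mathsf h\vec X\big)\Big]-W, \tag{16}$$
where $\vec b'=(1+\frac12\mathsf h)\vec b$. From now on we write $\vec x$ for $\vec X$.

The first two terms give $p^2/2m+\vec b'\cdot(\vec x\times\vec p)+\frac m2|\vec b'\times\vec x|^2$ in the Hamiltonian. For a wave with only $h_{xz}=h_{zx}=\eta$, the first-order terms are as follows.

- The tilt of the magnetic field gives $\frac12\omega\eta L_x-\frac12m\omega^2\eta\sum xz$.
- The displacement of the rings gives $-\frac14m\omega_z^2\eta\sum xz$.
- The electromotive force of the moving wall gives $\frac12m\omega\dot\eta\sum yz$.
- The tidal force gives $-\frac12m\ddot\eta\sum xz$.

All four are of the same order. Only the last appears in the direct coupling of [6, 7].

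Using Eq. (3) and axial symmetry, for general $\eta=h_{xz}+ih_{yz}$ we get $H=H_0+V$ with
$$V=\frac\omega2\operatorname{Re}(\bar\eta L_+)+m\sum z\operatorname{Re}(\bar fw),\qquad f=-\frac23\omega^2\eta+\frac i2\omega\dot\eta-\frac12\ddot\eta. \tag{17}$$
The other components of $\mathsf h$ add terms that are even under a rotation by $\pi$ about $z$. Their transverse torque is odd under this rotation, so it has zero mean in an axisymmetric state. We omit them.

## 5 Effect of a gravitational wave on the enclosed plasma

**Response.** Let $\ell=e^{-i\omega t}L_+$. Computing the torque from Eq. (17) gives
$$\dot\ell=e^{-i\omega t}\Big[-\frac{i\omega}2\eta L_z+imfQ+\frac{im}2\bar fQ_2\Big]. \tag{18}$$
This equation is exact for $H_0+V$, and the Coulomb force does not appear in it.

Let the initial state commute with $H_s$ and $L_z$, as the state (5) does. To first order we may use unperturbed averages on the right, and $\langle Q_2\rangle=0$. For a burst, integration by parts gives $\int fe^{-i\omega t}dt=-\frac23\omega^2\int\eta e^{-i\omega t}dt$. The burst therefore leaves the permanent signal
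$$\langle\ell\rangle=-\frac{i\omega J}{2}\int\eta(t)\,e^{-i\omega t}\,dt. \tag{19}$$

For the rest of this section we take a resonant cross-polarized wave travelling along $y$:
$$\eta=h\cos\omega t,\qquad f=h\omega_z^2\big(-\tfrac12e^{i\omega t}+\tfrac14e^{-i\omega t}\big). \tag{20}$$

**Sensitivity.** We use quantum mechanics. Measure $L_y$ at time $0$ and again at a time $t$ that is a multiple of $2\pi/\omega$. Each measurement has Gaussian resolution $\sigma$, with the measurement operator
$$M_Y=(2\pi\sigma^2)^{-1/4}\exp[-(Y-L_y)^2/4\sigma^2].$$
Let $D=Y_2-Y_1$ be the difference of the readings. Without a wave, Eq. (9) shows that the same operator is measured twice. Thus $D$ is Gaussian with mean zero and variance $2\sigma^2$ in every state. The thermal fluctuation (10) cancels exactly.

The first measurement does disturb the plasma. Averaged over $Y_1$, it multiplies the matrix element between eigenvalues $l,l'$ of $L_y$ by $e^{-(l-l')^2/8\sigma^2}$. This is the effect of a rotation about $y$ through a Gaussian random angle $\theta$ of variance $\hbar^2/4\sigma^2$.

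The resulting state $\rho'$ still commutes with $H_s$. In its unperturbed motion, $\langle L_z\rangle'$ and $\langle Q\rangle'$ are constant, and $\langle Q_2\rangle'$ varies as $e^{2i\omega t}$. Integrate the imaginary part of Eq. (18) and use $Q+\frac12\operatorname{Re}Q_2=\sum(x^2-z^2)$. To first order,
$$\langle D\rangle=-\frac{h\omega t}{4}\Big[\langle L_z\rangle'+\frac43m\omega\Big\langle\sum(x^2-z^2)\Big\rangle'\Big]. \tag{21}$$

The rotation multiplies the two averages by $\cos\theta$ and $\cos2\theta$. The bracket therefore equals
$$J_\sigma=e^{-\hbar^2/8\sigma^2}\langle L_z\rangle+\tfrac43m\omega\,e^{-\hbar^2/2\sigma^2}\langle Q\rangle, \tag{22}$$
with averages taken in the original state. As usual, the sensitivity $\delta h$ of one run is the standard deviation divided by the slope of the mean at $h=0$.

**Result 2.** *For every $N$ and every state commuting with $H_s$ and $L_z$, including the thermal states (5) at any temperature,*
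$$\delta h=\frac{4\sqrt2\,\sigma}{\omega t\,|J_\sigma|}. \tag{23}$$
*For a thin disc and $\sigma=\hbar$, Eq. (8) gives*
$$\delta h=\frac{4\sqrt2\,[1+O(\delta)]}{\sqrt{3/2}\,e^{-1/8}+e^{-1/2}}\;\frac{\hbar}{Et}\simeq\frac{3.4\,\hbar}{Nm\omega_z^2r_0^2\,t}. \tag{24}$$

This is Heisenberg scaling in both $N$ and $t$, starting from a thermal state.

**Optimality.** We adapt the standard argument for the quantum Cramér–Rao bound [19]. Allow any initial state, any auxiliary systems, and any controls and measurements that do not depend on $h$. Purify the state and postpone all measurements to the end. Let $\psi(s)$ be the total state at $h=0$, and put $\mathcal E=\sup_{s\le t}\|H_{\rm osc}\psi(s)\|$.

Write $C=\cos\omega s$. Equations (17) and (20) give
$$V/h=\tfrac12\omega CL_x+\tfrac14m\omega_z^2\sqrt{9-8C^2}\,\sum zx_n, \tag{25}$$
where $x_n$ is the coordinate along a time-dependent direction in the $xy$ plane.

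The operator $L_x$ commutes with $H_{\rm osc}$ and satisfies $\omega_z|L_x|\le H_{\rm osc}$. Let $H_z$ and $H_n$ be the oscillator energies along $z$ and $x_n$. They act on different coordinates, so
$$\Big(m\omega_z^2\sum zx_n\Big)^2\le m^2\omega_z^4\sum z^2\sum x_n^2\le4H_zH_n\le H_{\rm osc}^2 .$$
By the Schwarz inequality,
$$\|(V/h)\psi\|\le\Big[\sqrt{3/8}\,|C|+\tfrac14\sqrt{9-8C^2}\Big]\mathcal E\le\frac{3\sqrt7}{8}\,\mathcal E<\mathcal E. \tag{26}$$
First-order perturbation theory then gives $\|\partial_h\psi(t)\|\le\mathcal Et/\hbar$. Any final observable $A$ satisfies $|\partial_h\langle A\rangle|\le2\|\partial_h\psi\|\,\Delta A$. Hence:

**Result 3.** *Every strategy of duration $t$ has*
$$\delta h\ge\frac{\hbar}{2\mathcal Et}. \tag{27}$$

In our scheme $\mathcal E^2=\langle H_{\rm osc}^2\rangle$ in the initial state, because rotations commute with $H_{\rm osc}$. For a thin disc with small relative fluctuations of $H_{\rm osc}$, we have $\mathcal E\simeq E$. Equation (24) is then within a factor of seven of the bound.

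**Crossing of the barrier.** A finite tilt takes a time of order $1/h\omega$, on which first-order perturbation theory cannot be assumed. We therefore estimate the full classical equations of $H_0+V$ along each trajectory.

Set $m=\omega_z=1$, and let $E$ and $\delta^2E$ be the initial values of $H_s$ and $G$. Fix a small number $\tau$ and assume
$$\delta\le\tau^2,\qquad 0<h\le\tau^3,\qquad 0\le s\le\tau/h. \tag{28}$$
All constants in $O(\cdot)$ below are pure numbers, independent of $N$, $e$, $h$ and the initial state.

Write $\zeta=z+ip_z$, $\beta=\frac12\omega h\cos\omega s$ and $\|a\|^2=\sum|a_i|^2$. Then
$$G=\tfrac12\|u\|^2+\tfrac12\|\zeta\|^2+W,\qquad L_+=-\sum\zeta w+i\sum zu. \tag{29}$$
With the axial Coulomb force $F_z=-\partial W/\partial z$, the equations of motion give
$$\begin{aligned}
\dot w&=i(1+\omega)w+u-i\beta z,\\
\dot\zeta&=-i\zeta+iF_z+\beta(y+ip_y)-i\operatorname{Re}(\bar fw),\\
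\dot H_s&=-\sum\big[p_z\operatorname{Re}(\bar fw)+z\operatorname{Re}(\bar fp_+)\big],\\
\dot G&=-\sum\big[p_z\operatorname{Re}(\bar fw)+z\operatorname{Re}(\bar fu)\big]-\beta L_y .
\end{aligned} \tag{30}$$
Summing the Coulomb forces in pairs gives
$$\Big|\sum F_zw\Big|\le W,\qquad 0\le\sum F_zz\le W. \tag{31}$$

*Step 1: rough bounds.* The Schwarz inequality and $G\le2H_s$ give $|\dot H_s|+|\dot G|=O(h\sqrt{GH_s})$. Gronwall's inequality yields $H_s=O(E)$, and then $\sqrt G\le\sqrt E\,[\delta+O(hs)]$. It follows, as in Eq. (8), that
$$G=O(\tau^2E),\qquad H_s,\ L_z=E+O(\tau^2E),\qquad \|w\|^2,\ 2Q=E+O(\tau E). \tag{32}$$

We shall also use an elementary fact. If $\dot Z=i\Lambda Z+\mathcal R$ with a constant $\Lambda\ge2$, then integration gives
$$\Big|\int_0^sZ\Big|\le\sup|Z|+\tfrac12s\sup|\mathcal R|. \tag{33}$$

*Step 2: the tilt.* Put
$$\kappa=\tfrac14(1+\omega)=\tfrac14\big(1+\sqrt{3/2}\big)\simeq0.556 .$$
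Inserting Eqs. (20) and (32) into Eq. (18), we find
$$\dot\ell=-i\kappa hE+ihE\big(\tfrac18-\tfrac\omega4\big)e^{-2i\omega s}+\tfrac{ih}8\big(1-2e^{-2i\omega s}\big)Q_2+O(h\tau E).$$
The second term integrates to $O(hE)$.

By Eq. (30), $\dot Q_2=2i(1+\omega)Q_2+O(\tau E)$. So Eq. (33) applies to both $Q_2$ and $e^{-2i\omega s}Q_2$, and the third term integrates to $O(\tau^2E)$. Equation (29) gives $\ell(0)=O(\delta E)$. Therefore
$$\ell(s)=-i\kappa hsE+O(\tau^2E). \tag{34}$$

*Step 3: the energy.* Let $S=\sum\bar\zeta w$. Using $2ip_z=\zeta-\bar\zeta$ and Eq. (29), the last line of Eq. (30) becomes
$$\dot G=\tfrac12\operatorname{Im}\big[\bar f(L_++S)\big]-\beta\operatorname{Im}L_++O(h\tau^2E).$$

Equations (30) to (32) give $S=O(\tau E)$ and $\dot S=i(2+\omega)S+O(\tau^2E)$. Applying Eq. (33) to $e^{\pm i\omega s}S$ shows that the $S$ term integrates to $O(\tau^3E)$.

The terms containing $L_+$ add up to
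$$h\operatorname{Im}\Big\{\ell\Big[-\kappa+\big(\tfrac18-\tfrac\omega4\big)e^{2i\omega s}\Big]\Big\}.$$
Insert Eq. (34). The oscillating part integrates to $O(\tau^3E)$, and we obtain
$$G(s)=\tfrac12\kappa^2h^2s^2E+O(\tau^3E). \tag{35}$$

On the other hand, Eq. (29) gives $|\ell|\le\|\zeta\|\|w\|+G$. With Eqs. (32) and (34) this implies
$$\tfrac12\|\zeta\|^2\ge\tfrac12\kappa^2h^2s^2E-O(\tau^3E).$$
Since $\frac12\|\zeta\|^2+W\le G$, the axial energy $\frac12\|\zeta\|^2$ also has the value (35), and $W=O(\tau^3E)$.

*Step 4: the height.* By Eqs. (30) and (31),
$$\frac d{ds}\sum zp_z=\|p_z\|^2-\|z\|^2+O(\tau^3E),\qquad \Big|\sum zp_z\Big|\le G .$$
Average over the interval of length $1/\tau$ that ends at $s=\tau/h$. The averages of $\|z\|^2$ and $\|p_z\|^2$ agree up to $O(\tau^3E)$, and $hs$ changes by at most $\tau^2$. So the average of $\|z\|^2/N$ is $\frac12\kappa^2\tau^2r_0^2\,[1+O(\tau)]$.

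We model the barrier by two absorbing planes $|z|=z_b$ that do not disturb the fields. Its height is $U_b=\frac12m\omega_z^2z_b^2$. If no electron has reached it, the estimates above apply and $\|z\|^2/N<z_b^2$. Choosing $\tau$ so that the average in Step 4 exceeds $z_b^2$ gives a contradiction. Restoring units, we have:

**Result 4.** *Under the conditions (28), the mean axial energy per electron at any time $t\le\tau/h\omega_z$ is*
$$\frac1N\sum\Big(\frac{p_z^2}{2m}+\frac{m\omega_z^2z^2}{2}\Big)=\frac12m\omega_z^2r_0^2\,\big[\kappa^2(h\omega_zt)^2+O(\tau^3)\big], \tag{36}$$
*uniformly in $N$. Let $z_b/r_0$ be small, $\delta\le(z_b/r_0)^2$ and $0<h\le(z_b/r_0)^3$. Then an electron reaches the barrier no later than*
$$t_b=\frac{\sqrt2}{\kappa}\,\frac{z_b}{r_0}\,\frac{1+O(z_b/r_0)}{h\omega_z}\simeq\frac{2.54\,z_b}{h\omega_zr_0}. \tag{37}$$
*If also $G<U_b$ initially, no electron ever reaches it without the wave.*

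The last statement holds because $G$ is conserved at $h=0$ and bounds the axial energy of each electron.

For every $N$ there is an open set of initial states that meets all these conditions. To see this, place the electrons at distinct points of the plane $z=0$, with $u=p_z=0$, and enlarge the configuration at fixed $z_b/r_0$. Then $G=W\to0$, while $E$ and $U_b$ grow.

## 6 Conclusions

We have shown that one tuning of the trap gives an interacting plasma a GW resonance with no intrinsic width. The resonance exists in three dimensions and at any temperature, and the tuning is unique in the sense of Result 1. Its strain sensitivity is optimal up to a constant factor. A resonant wave raises the axial energy according to Eq. (36), so there is no amplitude threshold for crossing the barrier.

In the crystal schemes [6, 7] the signal is a spin rotation proportional to the radius. At a given angular resolution, their detectable strain falls as $1/r_0$. Equation (24) falls as $1/(Nr_0^2)$ and needs no crystal. Their estimates include realistic laser couplings, however, whereas ours assumes an ideal meter.

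As an example, take $10^7$ Be$^+$ ions with $\omega/2\pi=1.6$ MHz, $r_0=1$ cm and $t=0.1$ s. Then $E\simeq10^{-9}$ J, and Eq. (23) gives $\delta h\simeq3\times10^{-24}\,\sigma/\hbar$ per run for $\sigma\gg\hbar$. Here $\langle L_z\rangle\simeq10^{18}\hbar$, so a resolution $\sigma\sim\hbar$ is far beyond present technique. The crossing time (37) is also far too long for any expected source. Counting escaped electrons works in principle, but measuring the precession is much more sensitive.

A real trap breaks the symmetry through mistuning, anharmonicity and image charges. Let $\mathcal T$ bound the root mean square transverse torque that these exert. By the triangle inequality, the noise in $D$ is then at most $\sqrt2\,\sigma+t\mathcal T$, so $t\mathcal T\ll\sigma$ keeps it at the ideal level. We have not shown that a particular apparatus can meet this condition.
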